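\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Divided powers of screening operators and the $\mathfrak{sl}_2$-symmetry of the triplet $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakano's theorem that two operators built from the screening currents are derivations of the triplet $W$-algebra $\mathcal{W}_{p_+,p_-}$ and generate $\mathfrak{sl}_2$. We identify the operators with divided powers, defined by convergent integrals on the unit circle. They are nonzero because a certain integrand is positive, and their commutator is determined by a trace on a three-dimensional space. The same argument gives the automorphism groups of $\mathcal{W}_{p_+,p_-}$ and of the superalgebra $\mathcal{SW}(m)$.
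\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $p_->p_+\geq 1$ be coprime. The triplet $W$-algebra $\mathcal{W}_{p_+,p_-}$ is cut out of a rank-one lattice vertex algebra by screening operators \cite{FGST}. Feigin, Gainutdinov, Semikhatov and Tipunin proposed, on the basis of a relation with quantum groups, that it carries an action of $\mathfrak{sl}_2$ by divided powers of the screening operators $Q_\pm$. Adamovi\'c and Milas constructed a derivation for $p_+=2$ \cite{AM2}, and Tsuchiya and Wood treated the general case by deforming the central charge \cite{TW}. The automorphism group is $PSL_2(\C)$. This is due to Adamovi\'c, Lin and Milas for $p_+=1$ \cite{ALM}, and to McRae and Sopin for $p_+\geq2$ \cite{MS}, who reconstruct the algebra inside a tensor category of Virasoro modules.

Nakano \cite{N} pointed out a difficulty with the cycles in \cite{TW}. He replaced the operators of that paper by limits of products of deformed screening operators, and showed that on $\ker Q_\pm$
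\begin{equation}\label{eq:intro}
\lim_{\epsilon\to0}\frac1\epsilon\,\widetilde Q_\pm^{[p_\pm-1]}\widetilde Q_\pm
=\eta_\pm\, Q_\pm^{[p_\pm-1]}\Res_z :\!Q_\pm(z)\phi_0(z)\!:,
\end{equation}
where $\eta_+=1$ and $\eta_-=p_+/p_-$. (The notation is recalled below. For $p_+=1$ the first operator is replaced by $Q_+$.) He proved that these operators commute with the Virasoro algebra, act nontrivially on singular vectors, are derivations of $\mathcal{W}_{p_+,p_-}$, and generate $\mathfrak{sl}_2$ \cite[Theorems 3.14, 3.17, 3.18, 3.20, 4.2, 4.4]{N}. He also obtained the analogue for $\mathcal{SW}(m)$, with $\Aut\mathcal{SW}(m)\cong PSL_2(\C)\times\Z_2$. His proof uses a refined analytic continuation of Selberg integrals, the Jantzen filtration of Fock modules, earlier results on the action of the triplet fields, and a long computation of commutators to second order in $\epsilon$.

We prove the same statements without any of these tools. Let $Q^{(r)}$ be the integral of $Q(z_1)\cdots Q(z_r)$ over ordered points of the unit circle. It converges absolutely, and these integrals multiply like $q$-divided powers. By Theorem~\ref{thm:limit}, the operator \eqref{eq:intro} is a nonzero multiple of $Q_\pm^{(p_\pm)}$. Its action on singular vectors is then a $q$-binomial coefficient, and the resulting vectors are nonzero by positivity (Theorem~\ref{thm:sing}). The derivation property is Theorem~\ref{thm:der}.

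The $\mathfrak{sl}_2$-relation, Theorem~\ref{thm:sl2}, needs no calculation involving both screening currents. The commutator of the two derivations is diagonal on the triplet, and the Leibniz rule forces its three eigenvalues into arithmetic progression. Their sum is zero, which determines them up to a common factor. Theorem~\ref{thm:aut} gives the automorphism group, and Section~\ref{sec:super} treats $\mathcal{SW}(m)$. From representation theory we use only the classical structure of Fock modules and of the kernels of screening operators. No fusion rules, Zhu algebras or tensor categories are needed.

Several ingredients are borrowed. Nested contours and their $q$-factorials go back to Felder \cite{Fe}. The ordered integrals appear in Lentner's work \cite{Le}, and Lemma~\ref{lem:div}(1) is the rank-one case of his quantum symmetrizer formula. For Virasoro linearity and the Leibniz rule we follow Nakano's deformation argument, which builds on \cite{TW}. Lemma~\ref{lem:inj} is due to Dong and Mason \cite{DM}, and the idea of locating automorphisms in $SO_3$ comes from \cite{ALM}.

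\section{Free fields and screening operators}\label{sec:free}

\subsection{Fock modules}
Let $[a_m,a_n]=m\delta_{m+n,0}$, and let $F_\lambda$ be the Fock module generated by a vector $\ket\lambda$ of $a_0$-weight $\lambda$. We identify every $F_\lambda$ with $\C[a_{-1},a_{-2},\dots]$, graded by level, so that operators can be differentiated in parameters. Write $F_\lambda^*$ for the graded dual and $\overline F_\lambda$ for the product of the level spaces. The free field vertex operators $Y(\cdot,z):F_\nu\otimes F_\lambda\to z^{\nu\lambda}F_{\nu+\lambda}((z))$ satisfy
\[
Y(\ket\nu,z)=e^{\nu\hat a}z^{\nu a_0}:\!e^{\nu\phi_0(z)}\!:,\qquad
\phi_0(z)=-\sum_{n\neq0}\frac{a_n}{n}z^{-n},
\]
where $e^{\nu\hat a}:F_\lambda\to F_{\lambda+\nu}$ is the identification above.

For $\alpha\in\C$ with $\operatorname{Re}\alpha^2>0$, put
\[
Q(z)=Y(\ket\alpha,z),\qquad \kappa=\alpha^2/2,\qquad q=e^{2\pi\ii\kappa}.
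\]
We use the conformal vector $T=\frac12\bigl(a_{-1}^2+(\alpha-2/\alpha)a_{-2}\bigr)\ket0$, for which $\ket\lambda$ has weight $h_\lambda=\frac12\lambda(\lambda-\alpha+2/\alpha)$. The screening operator $Q=\Res_zQ(z)$ is defined on $F_\lambda$ when $\alpha\lambda\in\Z$, and $Q\ket0=QT=0$. If $v\in F_\nu$ and $\alpha\nu\in2\Z$, then $Q(z)$ and $Y(v,w)$ are mutually local, with operator product $Y(Q(z-w)v,w)$ \cite{DL}. In particular,
\begin{equation}\label{eq:leib}
QY(v,w)u=Y(Qv,w)u+Y(v,w)Qu\qquad(u\in F_\lambda,\ \alpha\lambda\in\Z).
\end{equation}

\subsection{Divided powers}
For homogeneous $u\in F_\lambda$ and $\psi\in F^*_{\lambda+r\alpha}$, normal ordering gives
\begin{equation}\label{eq:Phi}
\Phi:=\langle\psi,Q(z_1)\cdots Q(z_r)u\rangle
=\prod_{i<j}(z_i-z_j)^{2\kappa}\prod_jz_j^{\alpha\lambda}\cdot f(z_1,\dots,z_r).
\end{equation}
Here $f$ is a symmetric Laurent polynomial, homogeneous of degree equal to the level of $\psi$ minus that of $u$. We take $\theta_j=\arg z_j\in[0,2\pi]$ and $(z_i-z_j)^{2\kappa}=z_i^{2\kappa}(1-z_j/z_i)^{2\kappa}$ for $|z_i|\geq|z_j|$, with the principal branch in the last factor. On the unit circle this means, for $i<j$,
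\begin{equation}\label{eq:phase}
(z_i-z_j)^{2\kappa}=|z_i-z_j|^{2\kappa}e^{\ii\kappa(\theta_i+\theta_j-\pi)}\times
\begin{cases}1&\theta_i<\theta_j,\\ q&\theta_i>\theta_j.\end{cases}
\end{equation}

\begin{dfn}
Let $Q^{(0)}=\mathrm{id}$. For $r\geq1$, define $Q^{(r)}:F_\lambda\to\overline F_{\lambda+r\alpha}$ by
\[
\langle\psi,Q^{(r)}u\rangle=\int_{0<\theta_1<\dots<\theta_r<2\pi}\Phi\ \prod_j\frac{\dd z_j}{2\pi\ii},
\qquad z_j=e^{\ii\theta_j}.
\]
\end{dfn}
The integrand is bounded, locally uniformly in $(\alpha,\lambda)$, so the matrix elements are holomorphic in $(\alpha,\lambda)$. For $r,k\in\Z$, set
\begin{equation}\label{eq:lambda}
\lambda_{r,k}=\frac{k-1-(r-1)\kappa}{\alpha},\qquad F_{r,k}=F_{\lambda_{r,k}}.
\end{equation}
Then $\lambda_{r,k}+r\alpha=\lambda_{-r,k}$, and $Q^{(1)}=Q$ on $F_{1,k}$. We write $[r]!=\prod_{j=1}^r(1+q+\dots+q^{j-1})$, and $\binom nr_q$ for the Gaussian binomial polynomial.

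\begin{lem}\label{lem:div}
\begin{enumerate}
\item[\rm(1)] The integral of $\Phi\prod_j\dd z_j/2\pi\ii$ over the whole cube $[0,2\pi]^r$ is $[r]!\,\langle\psi,Q^{(r)}u\rangle$.
\item[\rm(2)] For $u\in F_{r,k}$,
\begin{equation}\label{eq:torus}
\langle\psi,Q^{(r)}u\rangle=\frac{e^{-\pi\ii\kappa\binom r2}}{r!}
\int_{[0,2\pi]^r}\prod_{i<j}|z_i-z_j|^{2\kappa}\,(z_1\cdots z_r)^kf\ \prod_j\frac{\dd\theta_j}{2\pi}.
\end{equation}
Hence $Q^{(r)}$ maps $F_{r,k}$ into $F_{-r,k}$ and lowers the level by $rk$.
\item[\rm(3)] On $F_{r,k}$ we have $Q^{(s)}Q^{(r)}=\binom{r+s}{r}_qQ^{(r+s)}$ for all $s\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:phase} and the symmetry of $f$, an ordering of the angles with $\ell$ inversions contributes $q^\ell\langle\psi,Q^{(r)}u\rangle$. Summing over all orderings gives (1). Formula \eqref{eq:torus} also follows from \eqref{eq:phase}. By rotation invariance its right side vanishes unless $rk+\deg f=0$, which gives (2).

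For (3), integrate a product of $s+r$ currents with the first $s$ variables ordered on the unit circle and the last $r$ ordered on the circle of radius $\rho<1$. The expansion over intermediate states can be integrated term by term. In each term the inner integral scales as $\rho^{rk+\deg f}$, so by (2) it is independent of $\rho$. The result is therefore $\langle\psi,Q^{(s)}Q^{(r)}u\rangle$. Let $\rho\to1$, using dominated convergence. The product of the two simplices splits into shuffles, and the sum of $q^\ell$ over shuffles is $\binom{r+s}r_q$.
\end{proof}

\begin{lem}\label{lem:lin}
Let $u\in F_{r,k}$ and $v\in F_\nu$, where $\alpha\nu\in2\Z$, $\nu\lambda_{r,k}\in\Z$ and $Qv=0$. If $[r]!\neq0$, then
\[
Q^{(r)}Y(v,w)u=Y(v,w)Q^{(r)}u.
\]
Moreover, $Q^{(r)}|_{F_{r,k}}$ is a Virasoro homomorphism for every $\alpha$.
\end{lem}
\begin{proof}
Insert $Y(v,w)$ anywhere among the currents in \eqref{eq:Phi}. By locality, all positions give expansions of one function $\Psi$. It has the shape \eqref{eq:Phi}, but $f$ may now also have poles at $w=0$ and $z_j=w$. The residue of $\Psi$ at $z_j=w$ is a matrix element containing $Y(Qv,w)$, so it is zero.

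For $t>1/2$, let $C_t$ be the circle with radius $t$ and centre $1-t$, run counterclockwise from $1$ to $1$. These circles surround $0$ and meet only at $1$. Put $z_j$ on $C_{t_j}$, where $t_1>\dots>t_r$. Our branch on the unit circle extends continuously to these contours, with bounded arguments. (In the coordinate $1/(1-z)$ the contours are parallel lines in a fixed order.) If they avoid $w$, set
\[
J(w)=\int_{C_{t_1}\times\dots\times C_{t_r}}\Psi\ \prod_j\frac{\dd z_j}{2\pi\ii}.
\]
Change one $t_j$, keeping the order. The only possible singularity in the crescent swept out by $z_j$ is the pole at $w$, whose residue is zero. By Cauchy's theorem $J(w)$ does not depend on the $t_j$. So $J$ is holomorphic on $\C\setminus\{0,1\}$.

Now let all $t_j\to1$. By Lemma~\ref{lem:div}(1),
\[
J(w)=\begin{cases}[r]!\,\langle\psi,Q^{(r)}Y(v,w)u\rangle&0<|w|<1,\\
[r]!\,\langle\psi,Y(v,w)Q^{(r)}u\rangle&|w|>1.\end{cases}
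\]
Both expressions are Laurent polynomials by Lemma~\ref{lem:div}(2), so they coincide. Taking $v=T$ gives the last assertion when $[r]!\neq0$, and then for all $\alpha$ by continuity.
\end{proof}

\subsection{Comparison with twisted cycles}
The papers \cite{TK,TW,N} use operators $Q^{[r]}$ on $F_{r,k}$. In the normalization of \cite{N}, one puts $(z_1,\dots,z_r)=(z,zy_1,\dots,zy_{r-1})$ in \eqref{eq:Phi}, integrates over the regularized simplex $1>y_1>\dots>y_{r-1}>0$, and takes the residue in $z$. This is an integral over a twisted cycle for generic $\alpha$, and it is continued analytically in $\alpha$. The next lemma is standard in the theory of Jack polynomials. We need it only to translate our results into this notation.

\begin{lem}\label{lem:norm}
We have $Q^{[r]}=c_r(\alpha)Q^{(r)}$ on $F_{r,k}$. The factor $c_r$ is independent of $k$, and it is holomorphic and nonzero wherever $\kappa,2\kappa,\dots,(r-1)\kappa\notin\Z$.
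\end{lem}
\begin{proof}
Let $\kappa$ be generic, and put $\Delta=\prod_{i\neq j}(1-z_i/z_j)^\kappa$ and $D_i=z_i\partial_{z_i}$. Up to nowhere vanishing factors, the matrix elements of both operators are integrals of $\Delta g\prod_j\dd z_j/(2\pi\ii z_j)$, where $g=(z_1\cdots z_r)^kf$. By integration by parts, both integrals vanish on the image of
\[
\Delta^{-1}\sum_iD_i\Delta D_i=\sum_iD_i^2+\kappa\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(D_i-D_j).
\]
(On the torus, do this for large $\operatorname{Re}\kappa$ and continue analytically.) This operator is triangular, for the dominance order, on monomial symmetric Laurent polynomials. Its diagonal entry at $\mu_1\geq\dots\geq\mu_r$ is $\sum_i\mu_i^2+\kappa\sum_{i<j}(\mu_i-\mu_j)$, which is nonzero for $\mu\neq0$. So each integral is determined by its value at $g=1$. By the formulas of Dyson and Selberg \cite{FW}, these values are
\[
\frac{\Gamma(1+r\kappa)}{\Gamma(1+\kappa)^r}\qquad\text{and}\qquad
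\frac{\Gamma(1+r\kappa)}{(r-1)!\,\Gamma(1+\kappa)^r}\prod_{j=1}^{r-1}\Gamma(-j\kappa)\Gamma(1+j\kappa)
\]
for the torus and the twisted cycle, respectively. The claim follows from $\Gamma(-j\kappa)\Gamma(1+j\kappa)=-\pi/\sin(\pi j\kappa)$.
\end{proof}

\section{Derivations of $\mathcal{W}_{p_+,p_-}$}\label{sec:der}

\subsection{The triplet algebra}
Put
\[
\gamma=\sqrt{2p_+p_-},\qquad \alpha_\pm=\pm\gamma/p_\pm,\qquad
\Lambda_n=\bigl((n+1)p_+-1\bigr)\bigl((n+1)p_--1\bigr).
\]
Since $\alpha_+\alpha_-=-2$, the two choices $\alpha=\alpha_\pm$ give the same conformal vector. We mark the corresponding operators with a subscript $\pm$. Let $V=\bigoplus_{l\in\Z}F_{l\gamma}$ be the lattice vertex algebra, which is simple. The triplet algebra $W=\mathcal{W}_{p_+,p_-}\subset V$ is $\ker Q_+\cap\ker Q_-$ if $p_+\geq2$, and $\ker Q_-$ if $p_+=1$.

Let $L(\Lambda)$ be the simple Virasoro module of lowest weight $\Lambda$. The next statement is read off from the structure of Fock modules \cite{FF} and of Felder's complexes \cite{Fe}; see also \cite{FGST}, \cite[Sections 4--5]{TW} and, for $p_+=1$, \cite{AM1}. It concerns only the Virasoro action.

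\begin{prop}[\cite{FF,Fe}]\label{prop:dec}
There is a decomposition of Virasoro modules
\[
W=\bigoplus_{n\geq0}W^n,\qquad W^n=\bigoplus_{l=-n}^nW^n_l,\qquad W^n_l\subset F_{l\gamma},
\]
in which $W^0$ is generated by $\ket0$. For $n\geq1$, each $W^n_l$ is isomorphic to $L(\Lambda_n)$, and $L(\Lambda_n)$ is not a subquotient of $V/W^n$.
\end{prop}

Set $W^n_l=0$ for $|l|>n$. For $n\geq1$, every singular vector of weight $\Lambda_n$ in $F_{l\gamma}$ then lies in $W^n_l$.

\subsection{The operators $Q_\pm^{(p_\pm)}$}
Fix a sign, and write $\alpha=\alpha_\pm$, $p=p_\pm$, $p'=p_\mp$ and $\eta=\eta_\pm$. Then $\kappa=p'/p$, so $q$ is a primitive $p$-th root of unity, and
\begin{equation}\label{eq:root}
\lambda_{r+p,k+p'}=\lambda_{r,k},\qquad \binom{R+p}{p}_q=\lfloor R/p\rfloor+1\quad(R\geq0).
\end{equation}
For the second identity, note that the numerator and the denominator of $\prod_{j=1}^p(1-q^{R+j})/(1-q^j)$ each have one vanishing factor, while the other factors cancel. Likewise, for $0<r<p$, the polynomial $\binom pr_q$ has a simple zero at our $q$. Let $b_r\neq0$ be its derivative with respect to $\alpha$.

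A tilde indicates that $\alpha$ has been moved to a nearby value $\tilde\alpha$. We write $\dot Q^{(r)}$ for the derivative of $Q^{(r)}|_{F_{r,k}}$ in $\alpha$, with $r$ and $k$ fixed. On $F_{1,k}$ the current is $z^{k-1}:\!e^{\alpha\phi_0(z)}\!:$, so
\begin{equation}\label{eq:dotQ}
\dot Q=\Res_z:\!Q(z)\phi_0(z)\!:.
\end{equation}
Nakano takes $\tilde\alpha_+=\alpha_++\epsilon$ and $\tilde\alpha_-=-2/\tilde\alpha_+$, so that $\dd\tilde\alpha/\dd\epsilon=\eta$ at $\epsilon=0$. For $0<r<p$, his operator is
\[
G_{r,k}=\lim_{\epsilon\to0}\frac1\epsilon\,
\widetilde Q^{[p-r]}\big|_{\widetilde F_{p-r,k+p'}}\circ\widetilde Q^{[r]}\big|_{\widetilde F_{r,k}}.
\]
Our identification of the Fock spaces takes the place of his shift operators.

\begin{thm}\label{thm:limit}
Let $0<r<p$ and $k\in\Z$. Then $Q^{(p-r)}Q^{(r)}=0$ on $F_{r,k}$. On $K=F_{r,k}\cap\ker Q^{(r)}$ we have
\begin{align}
Q^{(p-r)}\dot Q^{(r)}&=b_r\,Q^{(p)},\label{eq:key}\\
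G_{r,k}=\eta\,Q^{[p-r]}\dot Q^{[r]}&=\eta\,c_{p-r}c_rb_r\,Q^{(p)}.\label{eq:G}
\end{align}
The constants are nonzero and independent of $k$, and $Q^{(p)}|_K$ is a Virasoro homomorphism. In particular, \eqref{eq:intro} holds.
\end{thm}
\begin{proof}
For $u\in F_{r,k}$, Lemma~\ref{lem:div}(3) gives
\[
\widetilde Q^{(p-r)}\widetilde Q^{(r)}u=\binom pr_{\tilde q}\widetilde Q^{(p)}u,
\]
where the left factor acts on $\widetilde F_{-r,k}$. All matrix elements are holomorphic, and $\widetilde Q^{(r)}u$ stays in a fixed finite-dimensional space. At $\tilde\alpha=\alpha$ we get $Q^{(p-r)}Q^{(r)}u=0$. For $u\in K$, the first derivative is \eqref{eq:key}. For such $u$ we also have $\epsilon^{-1}\widetilde Q^{[r]}u\to\eta\dot Q^{[r]}u=\eta c_r\dot Q^{(r)}u$, so Lemma~\ref{lem:norm} gives \eqref{eq:G}. The case $r=1$, together with \eqref{eq:dotQ}, is \eqref{eq:intro}.

Differentiating $\widetilde L_n\widetilde Q^{(r)}u=\widetilde Q^{(r)}\widetilde L_nu$ for $u\in K$ gives
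\[
L_n\dot Q^{(r)}u=\dot Q^{(r)}L_nu+Q^{(r)}\dot L_nu.
\]
Apply $Q^{(p-r)}$. It kills the last term, and it commutes with $L_n$ on $F_{-r,k}=F_{p-r,k+p'}$. By \eqref{eq:key}, $L_nQ^{(p)}u=Q^{(p)}L_nu$.
\end{proof}

\subsection{Properties of the operators}
For $R\geq0$ and $S\in\Z$, put $v_{R,S}=Q^{(R)}\ket{\lambda_{R,-S}}$. This vector has level $RS$ in $F_{-R,-S}$.

\begin{thm}\label{thm:sing}
For $R,S\geq0$, the vector $v_{R,S}$ is nonzero and singular, and
\[
Q^{(p)}v_{R,S}=(\lfloor R/p\rfloor+1)\,v_{R+p,S-p'}.
\]
\end{thm}
\begin{proof}
The vector is singular by Lemma~\ref{lem:lin}. The formula follows from Lemma~\ref{lem:div}(3) and \eqref{eq:root}. For $u=\ket{\lambda_{R,-S}}$, the function $f$ in \eqref{eq:Phi} is
\[
\Bigl\langle\psi,\ \exp\Bigl(\alpha\sum_{n>0}\frac{a_{-n}}n(z_1^n+\dots+z_R^n)\Bigr)u\Bigr\rangle.
\]
Power sums generate the symmetric polynomials, so we can choose $\psi$ with $f=(z_1\cdots z_R)^S$. The integrand in \eqref{eq:torus} is then $\prod_{i<j}|z_i-z_j|^{2\kappa}$, which is positive almost everywhere.
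\end{proof}

\begin{Remark}
This contains \cite[Theorem 3.18]{N}: if a singular vector in $K$ has weight at least the lowest weight of the target $F_{r-2p,k}$, then $G_{r,k}$ sends it to a nonzero singular vector in $\ker Q^{(r)}$. Indeed, $\ket{\lambda_{r,k}}$ lies in $K$ only if $k\geq1$, and then its weight is too small by $pk+(p-r)p'$. Every singular vector of positive level in a Fock module is a multiple of some $v_{R,S}$ with $R,S\geq1$ \cite{FF,MY}. For a vector in $F_{r,k}$ we have $p\mid R+r$, and the weight condition reads $(R+p)(S-p')\geq0$. So the image is nonzero by Theorem~\ref{thm:sing}. It is killed by $Q^{(r)}$ because $\binom{R+p+r}{r}_q=0$.
\end{Remark}

\begin{thm}\label{thm:der}
The operators $\EE=Q_+^{(p_+)}|_W$ and $\FF=Q_-^{(p_-)}|_W$ are derivations of $W$. They commute with the Virasoro algebra and vanish on $W^0$. Moreover,
\begin{equation}\label{eq:ladder}
\EE W^n_l=W^n_{l+1},\qquad \FF W^n_l=W^n_{l-1}\qquad(|l|\leq n).
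\end{equation}
\end{thm}
\begin{proof}
We first prove the Leibniz rule for $Q^{(p)}:W\to V$. For $p=1$ it is \eqref{eq:leib}. Let $p\geq2$, $v\in W\cap F_\nu$ and $u\in W\cap F_\lambda$. Vary $\alpha$ in \eqref{eq:leib}, keeping the even integers $\alpha\nu$ and $\alpha\lambda$ fixed. Remove the common factor $w^{\nu\lambda}$ and differentiate each coefficient. Since $Qv=Qu=0$, we get
\[
\dot QY(v,w)u\equiv Y(\dot Qv,w)u+Y(v,w)\dot Qu\pmod{\operatorname{im}Q}.
\]
Apply $P=Q^{(p-1)}$, which kills $\operatorname{im}Q$. As $[p-1]!\neq0$, Lemma~\ref{lem:lin} shows that on $\bigoplus_lF_{\alpha+l\gamma}$ the operator $P$ commutes with $L_{-1}$, $Y(v,w)$ and $Y(u,-w)$. By skew-symmetry,
\[
PY(\dot Qv,w)u=Pe^{wL_{-1}}Y(u,-w)\dot Qv=Y(P\dot Qv,w)u.
\]
Hence $P\dot Q=b_1Q^{(p)}$ satisfies the Leibniz rule.

The operator $Q^{(p)}|_W$ is Virasoro linear by Theorem~\ref{thm:limit}, or by Lemma~\ref{lem:lin} if $p=1$. The Leibniz rule shows that it kills $\ket0$, so it kills $W^0$.

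Now let $n\geq1$ and $\lambda=\alpha-(n+1)p\alpha$, so that $h_\lambda=\Lambda_n$. For $j\geq1$ we have $\lambda=\lambda_{R,-S}$ with $R=jp-1$ and $S=(2n+2-j)p'-1$. The vectors
\begin{equation}\label{eq:chain}
u_j=Q^{(jp-1)}\ket\lambda\in F_{\pm(j-n-1)\gamma}\qquad\text{satisfy}\qquad Q^{(p)}u_j=j\,u_{j+1}.
\end{equation}
They are singular of weight $\Lambda_n$, and they are nonzero for $j\leq2n+1$ by Theorem~\ref{thm:sing}. By Proposition~\ref{prop:dec}, $u_j$ generates $W^n_{\pm(j-n-1)}$ and $u_{2n+2}=0$. This proves \eqref{eq:ladder}, and in particular $Q^{(p)}W\subset W$.
\end{proof}

\section{Application to the $\mathfrak{sl}_2$-symmetry}\label{sec:sym}
This section uses only Proposition~\ref{prop:dec}, Theorem~\ref{thm:der} and the simplicity of $V$. Let $U$ be the lowest weight space of $W^1$. Choose $x_0\neq0$ in $U\cap W^1_{-1}$. By \eqref{eq:ladder}, the vectors $x_0$, $x_1=\EE x_0$ and $x_2=\EE^2x_0$ form a basis of $U$. The operator $h=2a_0/\gamma$ is a derivation. It acts on $W^n_l$ as $2l$, so $[h,\EE]=2\EE$ and $[h,\FF]=-2\FF$.

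\subsection{The commutation relation}
\begin{lem}[{\cite[Lemma 3.1]{DM}}]\label{lem:inj}
The map $\mu:V\otimes V\to V((z))$ given by $\mu(v\otimes u)=Y(v,z)u$ is injective.
\end{lem}
\begin{proof}
Suppose that $\sum_iY(v_i,z)u_i=0$ with the $u_i$ linearly independent. For $y\in V$, locality gives $(z-w)^N\sum_iY(v_i,z)Y(y,w)u_i=0$ for some $N$, and the factor $(z-w)^N$ can be cancelled in $V((z))((w))$. So the relation survives if the same element of the algebra generated by all modes is applied to every $u_i$. Since $V$ is simple and of countable dimension, the density theorem provides, for each $j$, such an element with $u_i\mapsto\delta_{ij}\ket0$. Hence $v_j=0$.
\end{proof}

\begin{lem}\label{lem:gen}
For $n\geq1$ we have $Y(x_0,z)W^n_{-n}\subset W^{n+1}_{-n-1}((z))$. The algebra $W$ is generated by $W^0$ and $U$.
\end{lem}
\begin{proof}
By \eqref{eq:ladder}, the kernel of $\FF$ in $W\cap F_{-n\gamma}$ is exactly $W^n_{-n}$. The kernel of a derivation is a subalgebra, so the inclusion follows. The products in question are nonzero by Lemma~\ref{lem:inj}, and $W^{n+1}_{-n-1}$ is a simple Virasoro module. By induction, the subalgebra generated by $W^0$ and $U$ contains every $W^n_{-n}$. It is stable under $\EE$, so it equals $W$ by \eqref{eq:ladder}.
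\end{proof}

\begin{thm}\label{thm:sl2}
There is a constant $c\neq0$ with $[\EE,\FF]=ch$. Thus $(\EE,h,c^{-1}\FF)$ is an $\mathfrak{sl}_2$-triple of derivations of $\mathcal{W}_{p_+,p_-}$.
\end{thm}
\begin{proof}
The derivation $H=[\EE,\FF]$ is a Virasoro endomorphism of each $W^n_l$, so it acts on each by a scalar. Write $Hx_i=d_ix_i$. By Lemma~\ref{lem:gen}, the series
\[
\EE^2\,Y(x_0,z)x_0=\mu(x_2\otimes x_0+2\,x_1\otimes x_1+x_0\otimes x_2)
\]
has coefficients in $W^2_0$, so it is an eigenvector of $H$. Its three terms are linearly independent by Lemma~\ref{lem:inj}, and their eigenvalues are $d_0+d_2$, $2d_1$ and $d_0+d_2$. Therefore $d_0+d_2=2d_1$.

A commutator has trace zero on $U$, so $d_0+d_1+d_2=0$. Hence $d_1=0$ and $d_2=-d_0$. Also $d_0\neq0$, because $Hx_0=-\FF\EE x_0\neq0$ by \eqref{eq:ladder}. With $c=d_2/2$, the derivation $H-ch$ vanishes on $U$ and on $W^0$. It is zero by Lemma~\ref{lem:gen}.
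\end{proof}

\subsection{The automorphism group}
Automorphisms are required to fix the conformal vector.

\begin{thm}[\cite{ALM,MS}]\label{thm:aut}
The action in Theorem~\ref{thm:sl2} integrates to an isomorphism $PSL_2(\C)\cong\Aut\mathcal{W}_{p_+,p_-}$.
\end{thm}
\begin{proof}
By \eqref{eq:ladder}, $W^n$ is a sum of irreducible $\mathfrak{sl}_2$-modules of dimension $2n+1$. So the action integrates to an action of $PSL_2(\C)$ by automorphisms. On $U$ this group acts faithfully, as $SO(U)$ for the invariant quadratic form.

Write $U\otimes U=X_0\oplus X_1\oplus X_2$, with $X_n$ irreducible of dimension $2n+1$. The map $\mu$ is equivariant, so $\mu(X_n)\subset W^n((z))$. Any automorphism $g$ commutes with the Virasoro algebra, and hence preserves each $W^n$ and $U$. Since $\mu$ is injective, $g\otimes g$ preserves the line $X_0$. This line is spanned by the invariant nondegenerate symmetric tensor, so $g|_U\in\C^\times\cdot SO(U)$.

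After composing with an element of $PSL_2(\C)$, we may assume that $g$ acts on $U$, and so on $W^1$, by a scalar $\zeta$. On $0\neq\mu(X_1)\subset W^1((z))$ it then acts both by $\zeta^2$ and by $\zeta$. Hence $\zeta=1$, and $g=\mathrm{id}$ by Lemma~\ref{lem:gen}.
\end{proof}

\section{Application to the superalgebra $\mathcal{SW}(m)$}\label{sec:super}

\subsection{The Neveu--Schwarz setting}
Let $b(z)$ be a Neveu--Schwarz free fermion, with $b(z)b(w)\sim(z-w)^{-1}$. From now on $F_\lambda$ denotes the tensor product of the bosonic and fermionic Fock modules. Put
\[
Q(z)=b(z)Y(\ket\alpha,z),\qquad
\tau=\bigl(a_{-1}b_{-1/2}+(\alpha-1/\alpha)b_{-3/2}\bigr)\ket0,\qquad T=\tfrac12\tau_{(0)}\tau.
\]
The modes of $\tau$ and $T$ represent the Neveu--Schwarz algebra $\mathfrak{ns}$. We have $Q\tau=QT=0$ and $h_\lambda=\frac12\lambda(\lambda-\alpha+1/\alpha)$. For $m\geq1$, set
\[
(p_+,p_-)=(1,2m+1),\quad\gamma=\sqrt{2m+1},\quad\alpha_\pm=\pm\gamma/p_\pm,\quad
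\Lambda_n=\tfrac n2\bigl((n+1)p_--1\bigr).
\]
We use the super tensor product, in which the shifts $e^{\alpha_\pm\hat a}$ anticommute with $b(z)$, and we keep these signs under deformation. Then $V=\bigoplus_lF_{l\gamma}$ is a simple vertex superalgebra, and the $Q_\pm(z)$ are even fields, local with respect to all fields of $V$. This locality replaces the condition $\alpha\nu\in2\Z$ of Section~\ref{sec:free}.

The triplet superalgebra is $W=\mathcal{SW}(m)=\ker Q_-\subset V$. By \cite{IK} and \cite[Section 6]{AM3}, Proposition~\ref{prop:dec} holds word for word, with $\mathfrak{ns}$ in place of the Virasoro algebra.

\subsection{Derivations of $\mathcal{SW}(m)$}
\begin{thm}\label{thm:super}
The operators $\EE=Q_+$ and $\FF=Q_-^{(2m+1)}$ are even derivations of $\mathcal{SW}(m)$ that commute with $\mathfrak{ns}$. They satisfy \eqref{eq:ladder} and $[\EE,\FF]=ch$ with $c\neq0$, where $h=2a_0/\gamma$. On $\mathcal{SW}(m)$, the operator $\FF$ is a nonzero multiple of $Q_-^{[2m]}\Res_z:\!Q_-(z)\phi_0(z)\!:$. Finally,
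\[
\Aut\mathcal{SW}(m)\cong PSL_2(\C)\times\Z_2.
\]
\end{thm}
\begin{proof}
We go through the places where the fermion matters.

\emph{Convergence.} The fermionic factor of a matrix element is antisymmetric in the $z_j$. By Wick's theorem, it is a sum of Laurent polynomials multiplied by products of $(z_i-z_j)^{-1}$ over disjoint pairs. Thus \eqref{eq:Phi} holds with $\kappa=(\alpha^2-1)/2$, and $\deg f$ is shifted by a constant. Define $q$ and $\lambda_{r,k}$ using this $\kappa$.

On each compact family of contours used in Section~\ref{sec:free}, $|z_i-z_j|$ is at least a constant times $|e^{\ii\theta_i}-e^{\ii\theta_j}|$. Fix $0<\sigma<\min(1,\operatorname{Re}\alpha^2)$. Each term of the integrand is then dominated by a multiple of the product of $|e^{\ii\theta_i}-e^{\ii\theta_j}|^{\sigma-1}$ over disjoint pairs, which is integrable. So the proofs of Lemmas~\ref{lem:div}--\ref{lem:norm} apply. The only changes are that $Q^{(r)}$ maps $F_{r,k}$ to $F_{-r,k+r}$, and shifts the level by a different constant. Taking $v=\tau$ in Lemma~\ref{lem:lin} gives $\mathfrak{ns}$-linearity.

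\emph{The Leibniz rule.} At $\alpha=\alpha_\pm$ we have $\kappa=p'/p$, where $p=p_\pm$ and now $p'=\pm m$. Again $q$ is a primitive $p$-th root of unity, and \eqref{eq:root} holds. The proofs of Theorem~\ref{thm:limit} and of the Leibniz rule therefore carry over, with $k+p'$ replaced by $k+r+p'$ in the former. Skew-symmetry is used twice, so its sign cancels. The formula for $\FF$ follows from \eqref{eq:dotQ} and \eqref{eq:G}.

\emph{Nonvanishing.} Let $\lambda=\alpha-(n+1)p\alpha$. Then $h_\lambda=\Lambda_n$, and for each $j\geq1$ we have $\lambda=\lambda_{jp-1,k}$ with $k=2-(n+1)p-(2n+2-j)p'$. So \eqref{eq:chain} holds, and \eqref{eq:ladder} follows once we know that $u_{2n+1}\neq0$.

The number $r=(2n+1)p-1$ of currents in $u_{2n+1}$ is even, and $N=(p\alpha^2-1)/2$ equals $m$ or $0$. Choose $\psi$ so that its fermionic part is the vacuum and its bosonic part produces the polynomial $(z_1\cdots z_r)^N$, as in Theorem~\ref{thm:sing}. The total exponent of each $e^{\ii\theta_j}$ is then $(r-1)\alpha^2/2+\alpha\lambda+N+\frac12=0$. Hence $\langle\psi,u_{2n+1}\rangle$ is a nonzero multiple of
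\[
\int_{0<\theta_1<\dots<\theta_r<2\pi}\prod_{i<j}|z_i-z_j|^{\alpha^2}\,\Pf(s_{ij}^{-1})\prod_j\dd\theta_j,
\qquad s_{ij}=\sin\frac{\theta_i-\theta_j}2,
\]
where the diagonal entries of the matrix are zero. We use the known identity
\[
\Pf(s_{ij}^{-1})^2=\sum_{M}\ \prod_{\{i,j\}\in M}s_{ij}^{-2},
\]
in which $M$ runs over the perfect matchings of $\{1,\dots,r\}$. To see it, take a second free fermion $b'$. Then $\ii\,b(z)b'(z)$ is a Heisenberg field, and after removing a common factor the two sides are the fermionic and bosonic Wick expansions of its vacuum $r$-point function. The right side is positive. So the Pfaffian has constant sign on the simplex, and the integral is nonzero.

\emph{Symmetry.} Lemma~\ref{lem:inj} holds, with the same proof, for tensors $\sum_iv_i\otimes u_i$ in which all the $v_i$ have the same parity. This is all that Section~\ref{sec:sym} needs, since there the $v_i$ lie in $U$. That section therefore gives $[\EE,\FF]=ch$, and shows that the automorphisms fixing $\tau$ form the group $PSL_2(\C)$.

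Since $\Lambda_1=2m+\frac12>\frac32$, the weight $\frac32$ subspace of $W$ is $\C\tau$. As $\tau_{(0)}\tau=2T$, every automorphism sends $\tau$ to $\pm\tau$. The parity involution is central and sends $\tau$ to $-\tau$, so it gives the direct factor $\Z_2$.
\end{proof}

\section*{Concluding remarks}
On $\ker Q^{[r]}$, formula \eqref{eq:G} expresses $G_{r,k}$ by one integral that does not involve $k$, for every $0<r<p$. Such independence of $k$ was expected in \cite[Remark 3.16]{N}. We have not identified $G_{r,k}$ outside this kernel; the theorems of \cite{N} reproved here concern only its restriction to the kernel. As in \cite{N}, the constant $c$ is shown to be nonzero but is not computed.

\end{document}
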